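\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}\newcommand{\F}{\mathbb F}
\newcommand{\Sym}{\mathrm{Sym}}\newcommand{\Mat}{\mathrm{M}}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Vol}{\mathrm{Vol}}\newcommand{\diag}{\mathrm{diag}}
\newcommand{\rank}{\operatorname{rank}}\newcommand{\bs}{\backslash}
\newcommand{\fL}{\mathfrak L}\newcommand{\fS}{\mathfrak S}\newcommand{\fB}{\mathfrak B}
\newcommand{\CC}{\mathcal C}\newcommand{\CS}{\mathcal S}\newcommand{\CW}{\mathcal W}
\newcommand{\CN}{\mathcal N}\newcommand{\CX}{\mathcal X}\newcommand{\CU}{\mathcal U}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
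\theoremstyle{remark}\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\subjclass[2020]{Primary: 11P32, 11D45; Secondary: 11E12, 14G12}
\keywords{Prime points, symmetric matrices, asymptotic counting, mass formula, Brauer--Manin obstruction}

\begin{document}

\title{Distribution of Prime Symmetric Matrices with a Given Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m$ be a nonzero integer and let $n$ be large. We prove an asymptotic formula for the number of symmetric $n\times n$ matrices of determinant $m$, given signature and bounded norm, all of whose entries are prime. The leading constant is a sum of two Euler products, the second of which is twisted by the Hasse invariant. It is positive exactly when $2^{n-1}\mid m$, and it can differ from the Hardy--Littlewood prediction. The main step shows that a count with arbitrary bounded weights on the entries is small as soon as one weight has small Fourier coefficients. We deduce this from upper bounds for rational points on auxiliary homogeneous spaces in terms of local integrals.
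\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a closed subvariety of an affine space over $\Z$. Call a point of $X(\Z)$ \emph{prime} if the absolute value of each of its coordinates is a prime number. A classical problem asks for the asymptotic number of prime points in an expanding region.

When $X$ is cut out by equations whose rank is very large compared with their number and degree, the circle method applies and the leading constant is a product of local densities. This is a theorem of Cook--Magyar \cite{CM}; see Green \cite{Gr} for quadrics in few variables.

Homogeneous spaces are usually far outside this range. Bourgain--Gamburd--Sarnak \cite{BGS} proposed a local-global principle for the Zariski density of prime points on orbits. For the variety of all $n\times n$ matrices of a given determinant, Nevo--Sarnak \cite{NS} conjectured an asymptotic formula, proved an upper bound of the conjectured order, and established Zariski density for $n\ge3$.

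We consider the corresponding problem for quadratic forms. Write $\Sym_k$ for the space of symmetric $k\times k$ matrices and $d_k=k(k+1)/2$ for its dimension. Fix an integer $m\ne0$ and put
\[X=\{S\in\Sym_n\mid \det S=m\},\qquad D=d_n-n=\frac{n(n-1)}2.\]
Fix also $0\le q\le n$ with $(-1)^qm>0$. A subscript $q$ restricts to matrices with exactly $q$ negative eigenvalues. For a bounded set $\fB\subset\Sym_n(\R)$, let
\[\pi_q(\fB,T)=\#\{S\in X_q(\Z)\cap T\fB\mid |S_{ij}|\text{ is prime for all }i,j\}.\]

Without the primality condition, the count has order $T^D$, by Duke--Rudnick--Sarnak \cite{DRS} and Eskin--McMullen \cite{EM}. Borovoi--Rudnick \cite{BR} showed that on such a variety the product of local densities must be corrected by a density function, and Wei--Xu \cite{WX} wrote the corrected constant as a sum over the Brauer group.

To state the result, let $\mu_v$ be the measure on $X(\Q_v)$ given by the gauge form $dS/d(\det S)$. The following limit defines a measure $\nu_q$ on the cone of singular matrices (see Lemma \ref{lem:real-det}):
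\[\int\psi\,d\nu_q=\lim_{T\to\infty}T^{-D}\int_{X_q(\R)}\psi(S/T)\,d\mu_\infty(S),\qquad\psi\in C_c(\Sym_n(\R)).\]
We always assume $\nu_q(\partial\fB)=0$. This holds for the cube $(0,1]^{d_n}$ and for the unit ball of any norm; the latter has positive measure. Let $X(\Z_p)^\times$ be the set of points of $X(\Z_p)$ with unit entries. Let $\varepsilon_v(S)=\prod_{i<j}(a_i,a_j)_v$ be the Hasse invariant of $S\cong\langle a_1,\dots,a_n\rangle$ over $\Q_v$. Set
\[\beta_p=\Big(1-\frac1p\Big)^{-d_n}\mu_p\big(X(\Z_p)^\times\big),\qquad
\beta_p^\varepsilon=\Big(1-\frac1p\Big)^{-d_n}\int_{X(\Z_p)^\times}\varepsilon_p\,d\mu_p.\]

The determinant of a matrix with odd entries is divisible by $2^{n-1}$. For the smallest such determinant, the result reads as follows.

\begin{thm}\label{thm:special}
Let $n\ge2\cdot10^6$, $m=(-1)^q2^{n-1}$ and $\nu_q(\fB)>0$. Then
\[\pi_q(\fB,T)\sim\kappa\cdot\nu_q(\fB)\prod_p\beta_p\cdot\frac{T^D}{(\log T)^{d_n}},\qquad
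\kappa=\begin{cases}1,&n\text{ even},\\ 1+2^{1-n},&n-2q\equiv\pm1\pmod 8,\\ 1-2^{1-n},&n-2q\equiv\pm3\pmod 8.\end{cases}\]
\end{thm}

The Hardy--Littlewood prediction is $\kappa=1$, so it fails for every odd $n$ in this range. For an arbitrary determinant we prove the following.

\begin{thm}\label{thm:main}
Let $n\ge2\cdot10^6$ and $m\neq0$. As $T\to\infty$,
\[\pi_q(\fB,T)=\big(\fS_q(m)\,\nu_q(\fB)+o(1)\big)\frac{T^D}{(\log T)^{d_n}},\qquad
\fS_q(m)=\prod_p\beta_p+(-1)^{q(q-1)/2}\prod_p\beta_p^\varepsilon.\]
Both products converge absolutely, and $\fS_q(m)>0$ if and only if $2^{n-1}\mid m$.
\end{thm}

\begin{remark}
In particular, prime points are Zariski dense in $X$ when $2^{n-1}\mid m$. Indeed, a nonzero regular function on $X$ is represented by a polynomial whose leading form is not divisible by $\det$, and the zero set of such a form is $\nu_q$-null.
\end{remark}

\begin{remark}
We have not optimized the bound on $n$. The argument does need $n$ to be large, and it says nothing about small $n$.
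\end{remark}

We know of no earlier asymptotic formula for prime points on $X$, for any $n\ge2$. The singular locus of $\det$ on $\Sym_n$ has codimension $3$, so \cite{CM} does not apply, however large $n$ is. Horesh--Nevo \cite{HN} extended the density theorem of \cite{NS} to a class of hypersurfaces whose equation becomes linear in several variables when the others are fixed. The symmetric determinant is not in this class: it is quadratic in each off-diagonal entry, and the diagonal entries multiply one another. Kotsovolis--Woo \cite{KW} solved a complementary problem, in which the entries are arbitrary integers and the determinant is prime.

The primes enter our proof only through their Fourier coefficients. This is made possible by the next theorem, where $\widehat f(\theta)=\sum_xf(x)e^{2\pi i\theta x}$.

\begin{thm}\label{thm:control}
Let $n\ge2\cdot10^6$ and $T\ge2$. For each position $e=(i,j)$ with $i\le j$, let $f_e:\Z\to\mathbb C$ be supported in $[-T,T]$ with $|f_e|\le1$. There is $\gamma=\gamma(n)>0$ such that, for every position $e_0$,
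\[\sum_{S\in X_q(\Z)}\prod_ef_e(S_e)\ll_{n,m}T^D(\log T)^{O_n(1)}\Big(\frac{1+\|\widehat f_{e_0}\|_\infty}{T}\Big)^{\gamma}.\]
\end{thm}

The proof has four steps.
\begin{enumerate}
\item Write $S=\left(\begin{smallmatrix}A&B\\B^t&C\end{smallmatrix}\right)$, with $A$ of size about $n/5$. The equation $\det S=m$ depends on $(B,C)$ only through $c=\det C$ and $M=BC^{-1}B^t$. The pairs $(B,C)$ with given $(c,M)$ lie on a homogeneous space. We bound their number by a product of local integrals that is periodic in $M$ (Proposition \ref{prop:majorant}).
\item We apply the Cauchy--Schwarz inequality, duplicating a bounded number of rows of $A$. By periodicity, the weights then appear only through their autocorrelations.
\item It remains to show that the difference of the two copies of the entry at $e_0$ is not concentrated. This is a second upper bound on homogeneous spaces (Proposition \ref{prop:pairs}), and it gives Theorem \ref{thm:control}.
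\item We replace the primes by integers without small prime factors and count these by equi-distribution in residue classes (Proposition \ref{prop:equi}). The Hasse invariant appears at this point.
\end{enumerate}

Most of the work lies in Step (3), where the duplicated rows may be linearly dependent. The trivial bound for these configurations is too weak. We treat them by showing that the completions of a principal minor to a matrix of determinant $m$ do not concentrate on cosets of certain subgroups (Proposition \ref{prop:completion}).

Several of the tools are standard. The counting formula is the Siegel--Weil unfolding as used in \cite{BR}, and the equi-distribution argument is that of \cite{EM}. Step (2) is a form of Linnik's dispersion method. Theorem \ref{thm:control} plays the role of the generalized von Neumann theorem in the work of Green--Tao \cite{GT}.

\section{Measures and a counting formula}\label{sec:counting}

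We write $|\cdot|$ for the maximum norm of a matrix, $Z[W]=WZW^t$, and $\omega(h)$ for the number of distinct prime factors of $h$. Implied constants, including those in exponents $O(1)$, may depend on $n$ and $m$ but never on $p$. The letter $\gamma$ denotes a small positive constant depending on $n$, which may change from line to line. We shall use a parameter $2\le P\le T^\gamma$, and we write
\[a\lesssim b\quad\text{for}\quad a\ll(P\log T)^{O(1)}b.\]

Vector spaces over $\Q_v$ carry the coordinate measure, with $\Vol(\Z_p)=1$. Let $F$ be a dominant polynomial map of vector spaces and $\phi\ge0$. We denote by $\int_{F=y}\phi$ the integral, against $|dx/dy|_v$, over the part of the fibre where $F$ is submersive. This is a density for $F_*(\phi\,dx)$, and it is lower semicontinuous in $y$ when $\phi$ is continuous. Hence, if it is bounded almost everywhere by a continuous function of $y$, then the bound holds for every $y$.

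We use two families of homogeneous spaces $\CX$ under a group $G$, defined over $\Q$.
\begin{enumerate}
\item[(I)] For $j\ge0$, $k\ge2j+3$, $z\in\Q^\times$ and $N\in\Sym_j(\Q)$,
\[\CX=\{(Z,W)\in\Sym_k\times\Mat_{j\times k}\mid\det Z=z,\ Z^{-1}[W]=N,\ \rank W=j\}.\]
Here $G=\SL_k$ acts by $(Z,W)g=(g^tZg,Wg)$. The case $j=0$ includes $X$.
\item[(II)] For $r-s\ge3$, $z\in\Q^\times$ and a nonsingular $V_2\in\Sym_s(\Q)$,
\[\CX=\Big\{V=\begin{pmatrix}V_1&V_{12}\\V_{12}^t&V_2\end{pmatrix}\in\Sym_r\ \Big|\ \det V=z\Big\}.\]
Here $G$ consists of the matrices $g=\left(\begin{smallmatrix}g_1&0\\ *&1\end{smallmatrix}\right)$ with $g_1\in\SL_{r-s}$, acting by $V\mapsto g^tVg$.
\end{enumerate}
Transitivity over $\overline\Q$ follows from Witt's theorem in (I) and from completing the square in (II). In (I), the stabilizer is the subgroup of $\SO(Z^{-1})$ that fixes the rows of $W$. It is the semidirect product of a unipotent group and a special orthogonal group in at least $k-2j\ge3$ variables. In (II), it is a special orthogonal group in $r-s$ variables. The fibre measures come from an invariant gauge form, so their product is the Tamagawa measure on $\CX(\A)$. By the product formula, we may multiply the defining equations by rational constants.

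\begin{prop}\label{prop:mean}
In both cases, for every measurable $\phi\ge0$ on $\CX(\A)$,
\[\int_{G(\Q)\bs G(\A)}\sum_{x\in\CX(\Q)}\phi(xg)\,dg=2\int_{\CX(\Q)G(\A)}\phi .\]
\end{prop}
\begin{proof}
The left side unfolds to $\sum_{x\in\CX(\Q)/G(\Q)}\tau(G_x)\int_{xG(\A)}\phi$. A unipotent radical changes neither the Tamagawa number nor the Galois $H^1$. Thus $\tau(G_x)=2$ by \cite{We}. By the Hasse--Minkowski theorem, $H^1(\Q,G_x)\to\prod_vH^1(\Q_v,G_x)$ has trivial kernel, so the orbits $xG(\A)$ in the sum are disjoint.
\end{proof}

\begin{cor}\label{cor:upper}
Fix a bounded open neighbourhood $\CU$ of $1$ in $G(\R)$. Let $\Omega\subset\CX(\R)$ and let $\phi_f\ge0$ be a $G(\widehat\Z)$-invariant function on $\CX(\A_f)$. Then
\[\sum_{x\in\CX(\Q)\cap\Omega}\phi_f(x)\ll\Vol(\Omega\,\CU)\int_{\CX(\A_f)}\phi_f,\]
with a constant depending only on $G$ and $\CU$.
\end{cor}
\begin{proof}
Take $\phi=1_{\Omega\CU}\otimes\phi_f$ in Proposition \ref{prop:mean}. For $g\in\CU\times G(\widehat\Z)$, the integrand is at least the sum to be estimated.
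\end{proof}

\section{Archimedean local integrals}

\begin{lem}\label{lem:real-det}
\begin{enumerate}
\item For $k\ge2$, $t\ne0$ and $L>0$, the set $\{\det Z=t,\ |Z|\le L\}$ in $\Sym_k(\R)$ has fibre measure $O(L^{d_k-k})$.
\item The limit defining $\nu_q$ exists. The measure $\nu_q$ is nonzero and homogeneous of degree $D$.
\item If $F$ is a form not divisible by $\det$, then $\{F=0\}$ is $\nu_q$-null, and for $\eta>0$
\[\mu_\infty\{S\in X(\R)\mid |S|\le2T,\ |F(S/T)|\le\eta\}\ll_F T^D(\eta+T^{-1})^{\gamma_F}\]
with some $\gamma_F>0$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $Z=o^t\diag(\lambda_1,\dots,\lambda_k)o$ with $o\in\SO(k)$ and $|\lambda_1|\ge\dots\ge|\lambda_k|$. By Weyl's integration formula, the fibre measure is a constant times
\[\prod_{i<i'<k}|\lambda_i-\lambda_{i'}|\prod_{i<k}\Big|1-\frac{\lambda_k}{\lambda_i}\Big|\,d\lambda_1\cdots d\lambda_{k-1}\,do,\qquad\lambda_k=\frac t{\lambda_1\cdots\lambda_{k-1}}.\]
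The second product is at most $2^{k-1}$, which gives (1). Now take $k=n$ and $t=m/T^n$, so that $\lambda_n\ll1/T$. Dominated convergence gives (2), with $\nu_q$ given by the same formula at $\lambda_n=0$. Since $\det$ is irreducible, $F(o^t\diag(\lambda_1,\dots,\lambda_{n-1},0)o)$ is a nonzero analytic function on $\SO(n)\times\R^{n-1}$. Its sublevel sets in a compact set have measure bounded by a power of the level. This proves (3).
\end{proof}

\begin{lem}\label{lem:real-gram}
Let $k>2j$ and $Z\in\Sym_k(\R)$, with $|Z|\lesssim T$ and $|Z^{-1}|\lesssim1/T$. Let $\lambda_1,\dots,\lambda_j\ge1$. For every $N$, the set of $W\in\Mat_{j\times k}(\R)$ with $Z^{-1}[W]=N$ and rows $|W_i|\lesssim T/\lambda_i$ has fibre measure
\[\lesssim T^{jk-d_j}(\lambda_1\cdots\lambda_j)^{-k+j+1}.\]
\end{lem}
\begin{proof}
After rescaling $Z$ and the rows, we may assume $T=\lambda_i=1$. At a cost $\lesssim1$, we may further assume $Z=\diag(\pm1)$ and $|W|\le1$. Majorize the cutoff by a Gaussian. The Fourier transform of its image measure has absolute value $\ll\prod_i(1+\theta_i^2)^{-k/4}$ at a symmetric matrix with eigenvalues $\theta_i$. This is integrable against $\prod_{i<i'}|\theta_i-\theta_{i'}|\,d\theta$ since $k>2j$. So the image measure has bounded density.
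\end{proof}

\begin{lem}\label{lem:real-corner}
In the notation of {\rm(II)}, assume $r>2s$, $L\ge1$ and $|V_2|\le L$. For $t\neq0$ and $0<\eta<1$, the set of $(V_1,V_{12})$ with $\det V=t$ and $|V|\le L$ has fibre measure $\ll_\eta L^{d_r-d_s+2s}|t|^{-\eta}$.
\end{lem}
\begin{proof}
Multiplying the first row and column by $u\in[1,2]$ multiplies $\det V$ by $u^2$ and distorts measures by a bounded factor. So the fibre measure is
\[\ll|t|^{-\eta}\int_{|V|\le4L}|\det V|^{-\theta}\,dV_1\,dV_{12},\qquad\theta=1-\eta.\]
Fix $V_{12}$ and the off-diagonal part $V_0$ of $V_1$. Then $\det V$ is a polynomial $F$ in the diagonal entries of $V_1$, of degree at most one in each. Let $\|F\|$ be the largest absolute value of its coefficients. We have $\int_{|x|\le4L}|ax+b|^{-\theta}dx\ll L\max(|a|,|b|)^{-\theta}$. By induction on the number of variables, the integral over the diagonal entries is $\ll L^{r-s}\|F\|^{-\theta}$.

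Now evaluate $F$ with all variables equal to $i=\sqrt{-1}$. The value is
\[\det(V_0+i)\det\big(V_2-V_{12}^t(V_0+i)^{-1}V_{12}\big).\]
The first factor has absolute value at least $1$. The matrix in the second factor has the positive semidefinite imaginary part $V_{12}^t(1+V_0^2)^{-1}V_{12}$, whose determinant is a lower bound for the absolute value of that factor. Hence $\|F\|\gg L^{-2s}\det(V_{12}^tV_{12})$. This Gram determinant is a product of squared distances from columns to subspaces of codimension at least $r-2s+1\ge2$. Its power $-\theta$ is therefore locally integrable, and the lemma follows.
\end{proof}

\section{Nonarchimedean local integrals}

We shall use the following observation several times. Suppose that for each $u\in\Z_p^\times$ some measure-preserving linear map preserves $\phi$ and multiplies the polynomial $F$ by $u^2$. In our applications, this map multiplies one row and column by $u$. Then $\int_{F=t}\phi$ is constant on $t\Z_p^{\times2}$, so that
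\begin{equation}\label{eq:scaling}
\int_{F=t}\phi\le8|t|_p^{-1}\int_{|F|_p=|t|_p}\phi\,dx,\qquad t\ne0.
\end{equation}

\begin{lem}\label{lem:p-det}
Let $k\ge3$ and $\sigma_k(t)=\int_{\det=t}1_{\Sym_k(\Z_p)}$. Then $\sigma_k(t)\ll1$ for all $t\ne0$. If $p$ is odd and $t$ is a unit, then $\sigma_k(t)=1+O(p^{-2})$.
\end{lem}
\begin{proof}
Put $a_k(i)=p^i\Vol\{Z\in\Sym_k(\Z_p)\mid v_p(\det Z)=i\}$, for all $k\ge0$. The reduction of $Z$ has corank $s$ with probability $\pi_s\ll p^{-d_s}$. Given the reduction, split off a unimodular block of rank $k-s$. Its Schur complement is uniformly distributed in $p\,\Sym_s(\Z_p)$. Thus
\[a_k(i)=\sum_{s=0}^k\pi_sp^sa_s(i-s).\]
We have $a_0,a_1\le1$, and $\pi_kp^k=p^{k-d_k}\le1/2$ for $k\ge2$. Induction on $k$ and $i$ gives $a_k(i)\ll1$, and \eqref{eq:scaling} proves the first assertion. In the second case the fibre over $\F_p$ is smooth and is a single $\SL_k(\F_p)$-orbit. The assertion follows from the orders of $\SL_k(\F_p)$ and of the special orthogonal groups.
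\end{proof}

\begin{lem}\label{lem:p-two}
Let $k\ge3$, $C\in\Sym_\ell(\Z_p)$ and $\det C=c$, where $c,h$ are nonzero integers. Among the $Y\in\Sym_{k+\ell}(\Z_p)$ with lower right block $C$, the fibre $\det Y=h$ has measure $\ll|\gcd(c,h)|_p^{-O(1)}$. The measure is $1+O(p^{-2})$ if $p\nmid2ch$.
\end{lem}
\begin{proof}
It is at most $8|h|_p^{-1}$ by \eqref{eq:scaling}. On the other hand, fix the off-diagonal block and let $Z$ be the Schur complement of $C$. Then $\det Y=c\det Z$, and $cZ$ runs over a coset of $c\,\Sym_k(\Z_p)$ in $\Sym_k(\Z_p)$. Lemma \ref{lem:p-det} gives the bound $\ll|c|_p^{-O(1)}$ and the last assertion.
\end{proof}

The next lemma replaces an equation by a congruence.

\begin{lem}\label{lem:p-gram}
Let $v\ge0$ and let $Z\in\Sym_k(\Q_p)$ be nonsingular. Assume that at least $4j+2$ of its elementary divisors have valuation in $[-v,v]$. Let $\CW$ be a coset of $\Mat=\Mat_{j\times k}(\Z_p)$ with $p^v\CW\subset\Mat+\Mat Z$. Then for every $N\in\Sym_j(\Q_p)$,
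\[\int_{Z^{-1}[W]=N}1_\CW\le|2p^v|_p^{-O(1)}\big(1+O(p^{-2})\big)\Vol\{W\in\CW\mid Z^{-1}[W]\in N+\Sym_j(\Z_p)\}.\]
\end{lem}
\begin{proof}
The right side is locally constant, so we may prove the bound for almost all $N$. Take a Jordan splitting $Z=Z_1\oplus Z_2$, where $Z_1$ collects the constituents with scale of valuation in $[-v,v]$. Write $W=(W_1,W_2)$ accordingly. Then $p^{2v}W_1$ is integral for $W\in\CW$. By conditioning on $W_2$ we reduce to the case $Z=Z_1$.

Let $\mathcal G(\Theta)$, for $\Theta\in\Sym_j(\Q_p)$, be the Fourier transform of the image measure. Let $\mathrm{den}(\Theta)$ be the order of the image of $\Theta:\Z_p^j\to(\Q_p/\Z_p)^j$. Weyl differencing gives
\[|\mathcal G(\Theta)|^2\le\Vol\{W'\in\Mat\mid2\Theta W'Z^{-1}\in\Mat\}\le\mathrm{den}(2p^v\Theta)^{-4j-2}.\]
The group $(\Q_p/\Z_p)^j$ has at most $(a+1)^jp^{a(j-1)}$ subgroups of order $p^a$. So at most $(a+1)^jp^{a(2j-1)}$ classes $\Theta$ modulo $\Sym_j(\Z_p)$ have $\mathrm{den}(\Theta)=p^a$. By Fourier inversion, the density is at most $|2p^v|_p^{-O(1)}(1+O(p^{-2}))$.

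We may assume that some $W\in\CW$ has $Z^{-1}[W]=N$. Then the whole ball $W+p^{3v}\Mat$ maps into $N+\Sym_j(\Z_p)$. Hence the volume on the right is at least $p^{-3vjk}$, and the lemma follows.
\end{proof}

Corollary \ref{cor:upper}, with Lemmas \ref{lem:real-det} and \ref{lem:p-det}, gives in particular
\begin{equation}\label{eq:total}
\#\{S\in X(\Z)\mid|S|\le T\}\ll T^D.
\end{equation}

\section{An equi-distribution property}

We need to count points of $X$ in residue classes, with polynomial dependence on the modulus. Effective versions of the argument of \cite{EM} are due to Benoist--Oh \cite{BO} and, uniformly in the modulus, to Browning--Gorodnik \cite{BG}. We include a proof of the form used here.

\begin{prop}\label{prop:equi}
Let $Q\ge1$ and $S_0\in\Sym_n(\Z/Q\Z)$. Let $\psi$ be smooth and supported in $|S|\le2$. Then
\[\sum_{\substack{S\in X_q(\Z)\\S\equiv S_0\ (Q)}}\psi\Big(\frac ST\Big)
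=\int_{X_q(\R)}\psi\Big(\frac ST\Big)d\mu_\infty\int_{\substack{S\in X(\widehat\Z)\\S\equiv S_0\ (Q)}}\Big(1+(-1)^{q(q-1)/2}\prod_{p\mid2m}\varepsilon_p\Big)\prod_pd\mu_p+O\big(Q^{O(1)}\|\psi\|_{C^1}T^{D-\gamma}\big).\]
\end{prop}
\begin{proof}
Put $G=\SL_n(\R)$ and $\Psi(S)=\psi(S/T)$. Let $\Gamma_Q$ be the principal congruence subgroup of level $Q$ in $\Gamma=\SL_n(\Z)$. Let $x$ represent one of the finitely many $\Gamma$-orbits in $X_q(\Z)$, and let $H$ be its stabilizer in $G$. The sum is made up of $O(Q^{n^2})$ sums over orbits $x\Gamma_Qg_0$ with $g_0\in\Gamma$.

Take a bump function of integral one, supported in $g_0$ times a $\delta$-neighbourhood of $1$. Let $\Theta$ be its periodization on $\Gamma_Q\bs G$. By \eqref{eq:total} and unfolding, the sum over $x\Gamma_Qg_0$ equals
\begin{equation}\label{eq:unfold}
\int_{H\bs G}\Psi(xg)\int_{(\Gamma_Q\cap H)\bs H}\Theta(hg)\,dh\,dg+O(\delta\|\psi\|_{C^1}T^D).
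\end{equation}
We claim that the inner integral is
\begin{equation}\label{eq:claim}
\frac{\Vol((\Gamma_Q\cap H)\bs H)}{\Vol(\Gamma_Q\bs G)}+O\big((Q/\delta)^{O(1)}|xg|^{-\gamma}\big).
\end{equation}

By the spectral theorem we may take $g=g_1ao$. Here $o\in\SO(n)$, the matrix $a$ is diagonal with decreasing positive entries, and $g_1$ belongs to a fixed finite set, with $xg_1=|m|^{1/n}\diag(\pm1)$. Note that $|xg|\asymp|a|^2$. Let $\mathcal B\subset G$ be the group of upper triangular matrices with positive diagonal. The map $(h,b)\mapsto hg_1b$ is an open embedding of $H\times\mathcal B$ in $G$, and $b\mapsto a^{-1}ba$ does not increase the distance to $1$.

Reduction theory gives a fundamental domain for $\Gamma\cap H$ in $H$ whose part with $|h|>R$ has volume $O(R^{-\gamma})$. Let $\chi$ be the convolution of the indicator of the remaining part with a fixed bump function of integral one. Up to $O((Q/\delta)^{O(1)}R^{-\gamma})$, the inner integral is
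\[\sum_{h_1\in(\Gamma_Q\cap H)\bs(\Gamma\cap H)}\int_H\chi(h)\Theta(h_1hg_1ao)\,dh.\]
Replace $g_1$ by $g_1b$ and average smoothly over $b\in\mathcal B$ within $1/R$ of the identity. This costs $O((Q/\delta)^{O(1)}R^{-1})$. Each term is now a matrix coefficient of $ao$ on $L^2(\Gamma_Q\bs G)$, between vectors whose Sobolev norms are $\ll(QR/\delta)^{O(1)}$. In any unitary representation of $G$ without invariant vectors, a matrix coefficient at $ao$ is $O(|a|^{-\gamma})$ times the product of fixed Sobolev norms, uniformly in the representation \cite{Oh}. Taking $R$ to be a small power of $|a|$ proves \eqref{eq:claim}.

Insert this in \eqref{eq:unfold}, use Lemma \ref{lem:real-det}(1), and let $\delta$ be a small negative power of $T$. The error is then as stated. The main terms add up to the mean over $g\in\Gamma_Q\bs G$ of $\sum_S\Psi(Sg)$, with $S$ as in the statement. By strong approximation, $\tau(\SL_n)=1$ and Proposition \ref{prop:mean}, this mean is twice the corresponding integral over $X(\Q)\SL_n(\A)$. By the classification of rational quadratic forms \cite[Chapter IV]{Se}, this set is defined by $\prod_v\varepsilon_v=1$. Finally, $\varepsilon_\infty=(-1)^{q(q-1)/2}$ on $X_q(\R)$, and $\varepsilon_p=1$ on $X(\Z_p)$ for $p\nmid2m$.
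\end{proof}

\section{Completions of a principal minor}

From now on $n\ge2\cdot10^6$. Set
\[r=41,\qquad j=\lfloor(n-3)/5\rfloor,\qquad k=j-r,\qquad\ell=n-j.\]
Then
\begin{equation}\label{eq:sizes}
\ell\ge4j+3,\qquad k\ge5r^3,\qquad n\le5k+5r+7.
\end{equation}

Let $h\ne0$ be an integer. Let $\Delta$ be an abelian group of order $|h|$ with a symmetric pairing $\langle\ ,\ \rangle$ into $\Q/\Z$. For $\xi\in\Delta^r$, write $\langle\xi,\xi\rangle$ for its Gram matrix. Given $L\ge1$, put
\[\vartheta(\xi)=\#\{V\in\Sym_r(\Q)\mid|V|\le L,\ V\equiv-\langle\xi,\xi\rangle\bmod\Z,\ h\det V=m\}.\]
The relevant example is the cokernel of an integral symmetric matrix $Y$, with the pairing given by $Y^{-1}$. There $V$ is the Schur complement of $Y$ in a matrix of determinant $m$ obtained by adding $r$ rows and columns.

\begin{prop}\label{prop:completion}
\begin{enumerate}
\item The mean of $\vartheta$ on $\Delta^r$ is $\ll2^{O(\omega(h))}L^{d_r-r}|h|^{-1}$.
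\item Let $\fL\subset\Z^r$ be a primitive sublattice of corank $s\le10$ and covolume at most $H$. For any $\eta>0$, the mean of $\vartheta$ on any coset of $\fL\otimes\Delta$ is $\ll_\eta(LH^{2r})^{r^2}|h|^{-1+\eta}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\phi_p(V)$ be the probability that $V\equiv-\langle\xi,\xi\rangle\bmod\Z_p$. It is invariant under $\GL_r(\Z_p)$ and has integral one over $\Sym_r(\Q_p)$. The mean of $\vartheta$ is the sum of $\prod_p\phi_p(V)$ over rational $V$ with $|V|\le L$ and $h\det V=m$.

Apply Corollary \ref{cor:upper}, with the gauge form $dV/d(h\det V)$. The real factor is $\ll L^{d_r-r}/|h|$. The factor at $p$ is at most $8|m|_p^{-1}$ by \eqref{eq:scaling}. It is $1+O(p^{-2})$ for $p\nmid2mh$ by Lemma \ref{lem:p-det}. This proves (1).

(2) A reduced basis of $\fL$ extends to a basis of $\Z^r$ with entries $O(H)$. In this basis, the coset is given by fixing the last $s$ coordinates of $\xi$, and $L$ is replaced by some $L'\ll LH^{2r}$.

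Each $V$ that is counted has a nonsingular principal submatrix $V_2$, of size $s'\le2s$, which contains the last $s$ indices. To see this, take among these indices a nonsingular principal submatrix of maximal size. In its Schur complement, the rest of the $s$ indices span a zero block. The corresponding rows are independent, so they have a nonsingular square submatrix in other columns. Adjoin those columns.

Fix the index set of $V_2$, condition on the corresponding coordinates of $\xi$, and fix $V_2$ in one of $O(L'^{d_{s'}})$ ways. We now argue as in (1) on the space (II), with $\phi_p$ the probability over the remaining coordinates of $\xi$. It is $G(\Z_p)$-invariant and has integral one in $(V_1,V_{12})$. The factor at $p$ is again at most $8|m|_p^{-1}$. It is $1+O(p^{-2})$ unless $p$ divides the nonzero integer $2mh^{s'+1}\det V_2$. So the product of these factors is $\ll_\eta(|h|L')^{\eta/2}$.

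Since $r>2s'$, Lemma \ref{lem:real-corner} bounds the real factor by $\ll_\eta L'^{d_r-d_{s'}+2s'}|h|^{-1+\eta/2}$. We may assume $\eta<1$, and $d_r+2s'+1\le r^2$. This proves (2).
\end{proof}

For $S\in X(\Z)$ we use the notation
\[S=\begin{pmatrix}A&B\\B^t&C\end{pmatrix},\qquad
A=\begin{pmatrix}A_1&A_{12}\\A_{12}^t&A_2\end{pmatrix},\qquad
B=\begin{pmatrix}B_1\\B_2\end{pmatrix},\qquad
Y=\begin{pmatrix}A_2&B_2\\B_2^t&C\end{pmatrix}.\]
Here $A_1$, $A_2$ and $C$ have sizes $r$, $k$ and $\ell$. Put $c=\det C$ and $h=\det Y$. Let $g(C)$ be the greatest common divisor of the minors of $C$ of size $\ell-1$. Call $S$ \emph{good} if $|S|\le T$ and
\[|c|\ge T^\ell/P,\qquad|h|\ge T^{k+\ell}/P,\qquad\rank B=j,\qquad g(C)\le P,\qquad\gcd(c,h)\le P.\]

\begin{lem}\label{lem:good}
The number of $S\in X(\Z)$ with $|S|\le T$ that are not good is $\ll T^DP^{-\gamma}(\log T)^{O(1)}$.
\end{lem}
\begin{proof}
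Let $P_1$ be a small power of $P$. Apply Proposition \ref{prop:equi} with $Q=1$ to smooth majorants of $C^1$-norm $O(P_1)$, and use Lemma \ref{lem:real-det}(3). We find that the first three conditions hold, even with $P_1$ in place of $P$, outside a set of size $O(T^DP_1^{-\gamma})$.

Fix $Y$ with $|h|\ge T^{k+\ell}/P_1$, so that $|Y^{-1}|\ll P_1/T$. Each class in the cokernel $\Delta$ of $Y$ contains $\ll P_1^{O(1)}$ vectors of norm at most $T$. The matrix $S$ is determined by the $r$ rows of $(A_{12},B_1)$ and by the Schur complement of $Y$, which has norm $O(P_1T)$. By Proposition \ref{prop:completion}(1), the number of $S$ containing $Y$ is
\[\ll P_1^{O(1)}2^{O(\omega(h))}T^{D-d_{k+\ell}}.\]
By Cauchy--Schwarz, it now suffices to prove two facts about a uniformly random integral $Y$ with $|Y|\le T$.

The first is that $1_{h\neq0}\,2^{O(\omega(h))}$ has mean $\ll(\log T)^{O(1)}$. Let $a$ be the product of the smallest $\lfloor\omega(h)/2n\rfloor$ prime factors of $h$. Then $a\le T$ for large $T$, and $2^{\omega(h)}\ll2^{2n\omega(a)}$. A given squarefree $a\le T$ divides $h$ with probability $\ll n^{\omega(a)}/a$. Summing over $a$ proves the fact.

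The second is that one of the last two conditions fails with probability $O(P^{-1/4})$. Note that $g(C)$ divides both $c$ and a fixed principal minor of $C$ of size $\ell-1$. So in either case, two fixed coprime polynomials, one of which is $\det C$, have a common divisor greater than $P$. By Ekedahl's sieve in the form of \cite[Theorem 3.3]{Bh}, they have a common prime factor greater than $P$ with probability $O(P^{-1}+T^{-1})$. Otherwise they have a common divisor $a\in(P,P^2]$, and $P^2\le T$. The density $\varrho(a)$ of their common zeros modulo $a$ is multiplicative. Coprimality and Lemma \ref{lem:p-det} give $\varrho(p^i)\ll\min(p^{-2},p^{-i})$. Hence $\sum_aa^{1/4}\varrho(a)$ converges, which proves the fact.
\end{proof}

\section{Pairs of Schur complements}

Fix an integer $1\le g\le P$. Throughout this section, $c$ is an integer with $T^\ell/P\le|c|\le\ell!\,T^\ell$. Let $\CC_p$ be the set of $C\in\Sym_\ell(\Z_p)$ of determinant $c$ whose minors of size $\ell-1$ generate $g\Z_p$. We give it the fibre measure. For $M\in\Sym_j(\Q)$ define
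\[w(c,M)=\prod_p\int_{\CC_p}\Vol\{B\in\Mat_{j\times\ell}(\Z_p)\mid C^{-1}[B]\in M+\Sym_j(\Z_p)\}\,dC.\]
This function is periodic modulo $\Sym_j(\Z)$ and vanishes unless $cM$ is integral. By Lemma \ref{lem:p-det},
\begin{equation}\label{eq:wmass}
\sum_{M\bmod\Sym_j(\Z)}w(c,M)=\prod_p\Vol(\CC_p)\ll2^{O(\omega(c))}.
\end{equation}

\begin{prop}\label{prop:majorant}
The number of integral pairs $(B,C)$ with
\[|B|,|C|\le T,\qquad\rank B=j,\qquad g(C)=g,\qquad\det C=c,\qquad C^{-1}[B]=M\]
is $\lesssim T^aw(c,M)$, where $a=d_\ell-\ell+j\ell-d_j$. It is zero unless $|M|\ll PT$.
\end{prop}
\begin{proof}
The last assertion follows from $|C^{-1}|\ll P/T$. For the first, apply Corollary \ref{cor:upper} to the space (I) of pairs $(C,B)$. The real factor is $\lesssim T^{d_\ell-\ell}\,T^{j\ell-d_j}$ by Lemmas \ref{lem:real-det} and \ref{lem:real-gram}. For $C\in\CC_p$, at least $\ell-1\ge4j+2$ elementary divisors divide $g$. So Lemma \ref{lem:p-gram} applies with $v=v_p(g)$, and the product of the finite factors is $\lesssim w(c,M)$.
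\end{proof}

For a good $S$, the Schur complement $\Sigma=A-C^{-1}[B]$ satisfies $|\Sigma|\le c_0PT$, where $c_0$ depends only on $n$. It therefore lies in the set $\CS_c$ of all
\[\Sigma=\begin{pmatrix}V&U\\U^t&Z\end{pmatrix}\in\Sym_{r+k}(\Q)\]
such that $c\det\Sigma=m$ and $|\Sigma|\le c_0PT$, and such that $h=c\det Z$ is an integer with
\[T^{k+\ell}/P\le|h|\le n!\,T^{k+\ell},\qquad\gcd(c,h)\le P.\]
Every element of $\CS_c$ has $|Z^{-1}|\lesssim1/T$.

Fix a position $e_0$ in the upper left $r\times r$ block. For $t\in\Z$, let
\[\CN(t)=\sum_c\ \sum_{\Sigma,\Sigma'}w(c,-\Sigma).\]
The inner sum is over $\Sigma,\Sigma'\in\CS_c$ with $Z=Z'$, $\Sigma-\Sigma'$ integral and $(\Sigma-\Sigma')_{e_0}=t$. Write $\CN=\CN_0+\CN_1$, where $\CN_0$ is the contribution of the pairs for which the $2r$ rows of $U$ and $U'$ are linearly independent.

\begin{prop}\label{prop:pairs}
Put $b=\ell+d_k+2rk+2d_r-2n$. Then
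\[\max_t\CN_0(t)\lesssim T^{b-1},\qquad\sum_t\CN_1(t)\lesssim T^{b-1}.\]
\end{prop}
\begin{proof}
\emph{Step 1: decomposition into homogeneous spaces.} Let $\fL\subset\Z^{2r}$ be the lattice of integer points in the column space of $\binom{U}{U'}$. Denote its rank by $\rho$ and its covolume by $H$. Let $\Xi$ be a matrix whose columns form a reduced basis of $\fL$, with lengths $\lambda_1,\dots,\lambda_\rho$. Then $\prod_i\lambda_i\asymp H$ and
\[\binom U{U'}=\Xi W,\qquad W\in\Mat_{\rho\times k}(\Q),\qquad\rank W=\rho,\qquad|W_i|\lesssim T/\lambda_i.\]
Set
\[V_*=V-Z^{-1}[U],\qquad V_*'=V'-Z^{-1}[U'],\qquad N=Z^{-1}[W].\]
These three matrices have norm at most some $L\lesssim T$, and $h\det V_*=h\det V_*'=m$.

Fix $\fL,c,h,V_*,V_*'$ and $N$. The pair $(\Sigma,\Sigma')$ is then determined by $(Z,W)$, which is a rational point on a space of type (I). Its weight, including the condition that $\Sigma-\Sigma'$ is integral, is $\prod_p\phi_p(Z,W)$, where
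\[\phi_p=\int_{\CC_p}\Vol\{B\in\Mat_{j\times\ell}(\Z_p)\mid\Sigma+C^{-1}[B]\text{ and }\Sigma'+C^{-1}[B]\text{ lie in }\Sym_j(\Z_p)\}\,dC.\]
A change of variable in $B_2$ shows that $\phi_p$ is $\SL_k(\Z_p)$-invariant. Apply Corollary \ref{cor:upper}, with the fibre measures for the map $(Z,W)\mapsto(c\det Z,Z^{-1}[W])$. By Lemmas \ref{lem:real-det} and \ref{lem:real-gram}, the contribution of the fixed data is
\begin{equation}\label{eq:fixed}
\lesssim T^{d_k-k-\ell+\rho k-d_\rho}H^{-k+\rho+1}\prod_pI_p(N),
\end{equation}
where $I_p(N)$ is the fibre integral of $\phi_p$.

\smallskip
\emph{Step 2: the local integrals.} In $I_p(N)$, we first integrate over $W$, with $C$, $B$ and $Z$ fixed. Integration over $(C,B_2,Z)$ is the same as integration over
\[Y=\begin{pmatrix}Z+C^{-1}[B_2]&B_2\\B_2^t&C\end{pmatrix}\in\Sym_{k+\ell}(\Z_p),\qquad C\in\CC_p,\qquad\det Y=h.\]
Put $M_{12}=B_1C^{-1}B_2^t$. We need $U+M_{12}$ and $U'+M_{12}$ to be integral. Since $\Xi$ has an integral left inverse, the set $\CW$ of such $W$ is empty or a coset of $\Mat_{\rho\times k}(\Z_p)$.

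Let $\Delta_p$ be the cokernel of $Y$, with the pairing given by $Y^{-1}$. Let $\xi,\xi'\in\Delta_p^r$ be the classes of the rows of $(U+M_{12},B_1)$ and $(U'+M_{12},B_1)$. We have
\[Y^{-1}[(U+M_{12},B_1)]=Z^{-1}[U]+C^{-1}[B_1].\]
So the remaining integrality conditions are
\begin{equation}\label{eq:cong}
V_*\equiv-\langle\xi,\xi\rangle,\qquad V_*'\equiv-\langle\xi',\xi'\rangle\pmod{\Z_p}.
\end{equation}
They depend on $W\in\CW$ only through $Z^{-1}[W]$ modulo $\Sym_\rho(\Z_p)$.

Suppose that \eqref{eq:cong} holds for some $W\in\CW$. We check that Lemma \ref{lem:p-gram} applies, with $\rho$ rows and $v=v_p(gm\gcd(c,h))$.
\begin{itemize}
\item The matrix $gC^{-1}$ is the sum of an integral matrix and a matrix of rank at most one. The same then holds for $gZ$. So at most one elementary divisor of $Z$ has valuation below $-v$.
\item The matrix $Y$ extends to some $S\in\Sym_n(\Z_p)$ of determinant $m$. Now $Z^{-1}$ is a block of $Y^{-1}$, and $Y^{-1}$ differs from a block of $S^{-1}$ by a matrix of rank at most $r$. As $mS^{-1}$ is integral, at most $r$ elementary divisors of $Z$ have valuation above $v$. This leaves at least $k-r-1\ge4\rho+2$ of them.
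\item Let $\Delta_p^0\subset\Delta_p$ be generated by the first $k$ coordinate vectors. Its index $\iota_p$ is the index in $\Z_p^\ell$ of the span of the rows of $B_2$ and $C$. Thus $\iota_p$ divides $\gcd(c,h)$, and $\iota_pB_1=\alpha B_2+\alpha'C$ with integral matrices $\alpha,\alpha'$. Hence $\iota_pM_{12}\equiv-\alpha Z\bmod\Z_p$, which gives the hypothesis on $\CW$.
\end{itemize}
The constants in the lemma have product $\lesssim1$. Therefore
\begin{equation}\label{eq:local}
\prod_pI_p(N)\lesssim\prod_p\iint\Vol\{W\in\CW\mid Z^{-1}[W]\equiv N\bmod\Z_p,\text{ and \eqref{eq:cong} holds}\}\,dB_1\,dY.
\end{equation}

\smallskip
\emph{Step 3: summation.} The right side of \eqref{eq:local} depends only on $N$ modulo $\Sym_\rho(\Z)$. Each class contains $\lesssim T^{d_\rho}$ matrices of norm at most $L$. If $\rho=2r$, we take $\Xi=1$, and $(\Sigma-\Sigma')_{e_0}=t$ prescribes the difference of two distinct entries of $N$. For a given $t$, the number is then $\lesssim T^{d_\rho-1}$.

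Summing over the classes removes the condition $Z^{-1}[W]\equiv N$. We next sum over $V_*$ and $V_*'$. For fixed adelic $Y$ and $B_1$, this produces the mean of $\vartheta(\xi)\vartheta(\xi')$ over $W$, where $\vartheta$ is attached to $\Delta=\bigoplus_p\Delta_p$.

As $W$ varies, $(\xi,\xi')$ is uniformly distributed on a coset of $\fL\otimes\bigoplus_p\Delta_p^0$. This group has index at most $P^{2r}$ in $\fL\otimes\Delta$. By Lemmas \ref{lem:p-det} and \ref{lem:p-two}, the total measure of the adelic $Y$ is $\lesssim2^{O(\omega(ch))}$. The sum of $2^{O(\omega(ch))}$ over $c$ and $h$ is $\lesssim T^{2\ell+k}$.

Suppose, then, that the mean of $\vartheta(\xi)\vartheta(\xi')$ on every coset of $\fL\otimes\Delta$ is $\lesssim2^{O(\omega(h))}E_\fL$, for all $h$ and $\Delta$ that occur. By \eqref{eq:fixed}, the contribution of $\fL$ to $\sum_t\CN(t)$ is
\begin{equation}\label{eq:perlattice}
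\lesssim T^{\ell+d_k+\rho k}H^{-k+2r+1}E_\fL.
\end{equation}
When $\rho=2r$, its contribution to a single $\CN(t)$ satisfies this bound with an extra factor $T^{-1}$.

\smallskip
\emph{Step 4: the means.} Put $s=2r-\rho$.

If $s=0$, then $H=1$, and Proposition \ref{prop:completion}(1) allows $E_\fL=T^{2(d_r-r)-2(k+\ell)}=T^{2d_r-2n}$. This proves the bound for $\CN_0$.

Suppose $1\le s\le10$. Let $\fL_1,\fL_2$ be the intersections of $\fL$ with the two factors of $\Z^r\oplus\Z^r$. They are primitive of corank at most $s$. By submodularity of covolume, their covolumes are at most $H$. A coset of $\fL\otimes\Delta$ is a disjoint union of cosets of $(\fL_1\otimes\Delta)\times(\fL_2\otimes\Delta)$. Proposition \ref{prop:completion}(2), with $\eta=1/2n$, therefore allows
\[E_\fL=(TH^{2r})^{2r^2}\,T^{1+2r-2n}.\]
So \eqref{eq:perlattice} is $\lesssim T^{b-k+2r^2+2r+1}H^{-k+4r^3+2r+1}$.

If $s\ge11$, the trivial bound $\vartheta\ll L^{d_r}$ allows $E_\fL=T^{2d_r}$. Then \eqref{eq:perlattice} is $\lesssim T^{b+2n-11k}H^{-k+2r+1}$.

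By \eqref{eq:sizes}, the exponent of $T$ is at most $b-1$ in the last two cases. There are $O(H^{4r^2})$ lattices of covolume at most $H$, and $k\ge5r^3>4r^3+4r^2+2r+1$. Hence the sum over $\fL$ converges, which proves the bound for $\CN_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:control}]
We may assume that $T$ is large. After permuting the indices, we may also assume that $e_0$ lies in the block $A_1$. Put $\delta=(1+\|\widehat f_{e_0}\|_\infty)/T$.

Let $\mathcal M$ be the part of the sum in which $S$ is good, $g(C)=g$, and $C$ has a given signature. There are $O(P)$ such parts. The signature of $S$ is the sum of those of $C$ and $\Sigma$. So, apart from conditions on $(B,C)$ alone, the conditions of summation say that $A-C^{-1}[B]$ lies in the subset $\CS_c'\subset\CS_c$ of matrices of a certain signature. Put
\[F(c,M,A_2)=\sum_{A_1,A_{12}}1_{\CS_c'}(A-M)\prod_ef_e(A_e),\]
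where $e$ runs over the $d_j-d_k$ positions in $A_1$ and $A_{12}$. By Proposition \ref{prop:majorant},
\[|\mathcal M|\lesssim T^a\sum_c\ \sum_{|M|\ll PT}\ \sum_{|A_2|\le T}w(c,M)\,|F(c,M,A_2)|.\]
Apply Cauchy--Schwarz and \eqref{eq:wmass}, and extend the resulting nonnegative sum to all $M$:
\[|\mathcal M|^2\lesssim T^{2a+\ell+d_j+d_k}\sum_c\ \sum_{|A_2|\le T}\ \sum_{M\in\Sym_j(\Q)}w(c,M)\,|F(c,M,A_2)|^2.\]
Expand the square, and substitute $\Sigma=A-M$ and $\Sigma'=A'-M$. By periodicity, $w(c,M)=w(c,-\Sigma)$. The sum over $A$ can now be carried out for fixed $\Sigma$ and $\Sigma'$. It gives $O(T^{d_k})$ times
\[\prod_eR_e\big((\Sigma-\Sigma')_e\big),\qquad R_e(t)=\sum_xf_e(x)\overline{f_e(x-t)}.\]
We have $R_e\ll T$ for every $e$. By Cauchy--Schwarz and Parseval,
\[\sum_t|R_{e_0}(t)|\ll T^{1/2}\|\widehat f_{e_0}\|_4^2\ll T\|\widehat f_{e_0}\|_\infty.\]
Proposition \ref{prop:pairs} thus yields
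\[|\mathcal M|^2\lesssim T^{2a+\ell+2d_j+d_k-1}\sum_t|R_{e_0}(t)|\,\CN(t)\lesssim T^{2a+\ell+2d_j+d_k+b}\,\delta=T^{2D}\delta.\]
In the last step we used $d_j=d_k+rk+d_r$ and $d_n=d_\ell+j\ell+d_j$. Together with Lemma \ref{lem:good}, this bounds the whole sum by
\[\ll T^D(\log T)^{O(1)}\big(P^{-\gamma}+P^{O(1)}\delta^{1/2}\big).\]
Take $P=\max(2,\delta^{-\gamma'})$ with $\gamma'>0$ small. This is admissible because $\delta\ge1/T$, and it proves the theorem.
\end{proof}

\section{The singular series}

For $p\nmid2m$, let $\varpi(p)$ be the proportion of points of $X(\F_p)$ that have a zero entry.

\begin{lem}\label{lem:series}
We have $\varpi(p)=d_n/p+O(p^{-2})$ and $\varpi(p)<1$. The products defining $\fS_q(m)$ converge absolutely. Moreover, $\fS_q(m)>0$ if $2^{n-1}\mid m$, and $\fS_q(m)=0$ otherwise.
\end{lem}
\begin{proof}
Let $p\nmid2m$. Fix a position $e$ and an index $i$ that does not occur in it. Consider a random $S\in\Sym_n(\F_p)$ with $S_e=0$. Write $\det S=uS_{ii}-u'$, where $u$ is the complementary minor and $u'$ is a quadratic form in the other entries of row $i$. If $u\ne0$, exactly one value of $S_{ii}$ gives $\det S=m$. The event $u=0$ has probability $O(1/p)$, and given the minor, $u'=-m$ has probability at most $2/p$. Hence $X(\F_p)$ has $p^{d_n-2}(1+O(1/p))$ points with $S_e=0$.

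It has $O(p^{d_n-3})$ points with two given entries zero, since $\det-m$ has a nonzero constant term. With Lemma \ref{lem:p-det}, this gives the estimate for $\varpi(p)$. It follows that $\beta_p=\beta_p^\varepsilon=1+O(p^{-2})$.

Let $J$ be the matrix with all entries $1$. For $S'\in\Sym_{n-1}(\Z_p)$, the matrix $J+(0\oplus S')$ is equivalent to $\langle1\rangle\oplus S'$ and has determinant $\det S'$. Write $\mathbb H=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For odd $p$, take $S'=\langle m,1,\dots,1\rangle$ if $m\not\equiv-1\bmod p$, and $S'=\mathbb H\oplus\langle-m,1,\dots,1\rangle$ otherwise. This gives a point of $X(\Z_p)^\times$. So $\beta_p>0$, and $\varpi(p)<1$ when $p\nmid m$.

The set $X(\Z_2)^\times$ is empty unless $2^{n-1}\mid m$. If $m=2^{n-1}m'$, take
\[S'=2\langle1,1,m',1,\dots,1\rangle\qquad\text{and}\qquad S'=2\langle-1,-1,m',1,\dots,1\rangle.\]
As $(2,2)_2=1$ and $(-2,-2)_2=-1$, the two resulting points have opposite Hasse invariants. Since $\varepsilon_2$ is locally constant, $|\beta_2^\varepsilon|<\beta_2$. We have $|\beta_p^\varepsilon|\le\beta_p$ for all $p$, so $\fS_q(m)>0$.
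\end{proof}

\begin{lem}\label{lem:two}
Let $m=(-1)^q2^{n-1}$. Then $\fS_q(m)=\kappa\prod_p\beta_p$, with $\kappa$ as in Theorem \ref{thm:special}.
\end{lem}
\begin{proof}
We must compute the mean of $\varepsilon_2$ on $X(\Z_2)^\times$. Splitting off $a=S_{11}$ gives $S\cong\langle a\rangle\oplus2S'$ with $a\det S'=(-1)^q$. Under $\mu_2$, the matrix $S'$ is uniformly distributed among the unimodular elements of $\Sym_{n-1}(\Z_2)$.

Suppose that $S'$ has an odd diagonal entry, and let $a'$ be the first one. Replace $a'$ by $5a'$, keeping the rest of its row and its Schur complement fixed. This map preserves measure and the class of $S'$ modulo $4$. It replaces the summand $\langle a,2a'\rangle$ of $S$ by $\langle a/5,10a'\rangle$. Since $(5,2)_2=-1$ and $5$ pairs trivially with units, it changes the sign of $\varepsilon_2$. So these $S'$ contribute zero.

The remaining $S'$ are even, which forces $n=2i+1$ to be odd. Among the nonsingular symmetric matrices of size $2i$ over $\F_2$, the proportion of alternating ones is $2^{-2i}=2^{1-n}$ \cite{Mac}. Over $\Z_2$, such an $S'$ is equivalent to $\mathbb H^i$ or to $\mathbb H^{i-1}\oplus\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. Put $a_0=(-1)^{q+i}$. Over $\Q_2$ we obtain
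\[S\cong\langle a_0\rangle\oplus\mathbb H^i\qquad\text{or}\qquad S\cong\langle-3a_0,1,3\rangle\oplus\mathbb H^{i-1}.\]
These two forms are isometric, because $\langle-3,3\rangle\cong\mathbb H$ and $\langle3,3\rangle\cong\langle-1,-1\rangle$.

The rational form $\langle a_0\rangle\oplus\mathbb H^i$ has $q_0$ negative eigenvalues, where $q_0\equiv q\bmod2$ and $n-2q_0=\pm1$. By the product formula, its invariant at $2$ is $(-1)^{q_0(q_0-1)/2}$. Hence $\kappa=1+(-1)^{(q-q_0)/2}2^{1-n}$. The sign is positive exactly when $n-2q\equiv\pm1\bmod8$.
\end{proof}

\section{The proof of the main result}

Extend the von Mangoldt function $\Lambda$ to an even function on $\Z$ with $\Lambda(0)=0$. For $z\ge2$, let
\[\Lambda_z(x)=\prod_{p<z}\frac p{p-1}\,1_{p\nmid x}.\]
We use a classical consequence of Vinogradov's estimate and the Siegel--Walfisz theorem, recorded in terms of the $U^2$ norm in \cite[Section 1]{TT}. There is an absolute $c_1>0$ such that, for any fixed $K>0$ and $z=(\log T)^K$,
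\begin{equation}\label{eq:vinogradov}
\sup_\theta\Big|\sum_{1\le x\le T}(\Lambda(x)-\Lambda_z(x))e^{2\pi i\theta x}\Big|\ll_KTz^{-c_1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\psi(S)=\prod_e\psi_e(S_e)$, with smooth $\psi_e\ge0$ supported in $[-1,1]$. By Fourier inversion of $\psi_e$, the bound \eqref{eq:vinogradov} also holds for the sum over $x\in\Z$ with the weight $\psi_e(x/T)$. Both $\Lambda$ and $\Lambda_z$ are $O(\log T)$ on $[-T,T]$. We replace $\Lambda$ by $\Lambda_z$ in one position at a time and apply Theorem \ref{thm:control} to each difference. If $K$ is large enough, this gives
\[\sum_{S\in X_q(\Z)}\psi(S/T)\prod_e\Lambda(S_e)=\sum_{S\in X_q(\Z)}\psi(S/T)\prod_e\Lambda_z(S_e)+o(T^D).\]

The right side is a sifted sum. Consider the $S\in X_q(\Z)$ whose entries are prime to $2m$, weighted by $\psi(S/T)$. Let $\mathcal V$ be the main term for their total weight given by Proposition \ref{prop:equi}. For squarefree $Q$ prime to $2m$, the same proposition shows that those with $Q\mid\prod_eS_e$ have total weight
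\[\mathcal V\prod_{p\mid Q}\varpi(p)+O(Q^{O(1)}T^{D-\gamma}).\]
By Lemma \ref{lem:series}, this is a sieve problem of dimension $d_n$, and its level of distribution is a positive power of $T$. Since $z=T^{o(1)}$, the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} shows that the weight of the $S$ whose entries have no prime factor below $z$ is
\[(1+o(1))\,\mathcal V\prod_{p<z,\ p\nmid2m}(1-\varpi(p))+O(T^{D-\gamma}).\]
Multiply by $\prod_{p<z}(1-1/p)^{-d_n}$ and use Lemmas \ref{lem:real-det} and \ref{lem:series}. We obtain
\begin{equation}\label{eq:weighted}
\lim_{T\to\infty}T^{-D}\sum_{S\in X_q(\Z)}\psi(S/T)\prod_e\Lambda(S_e)=\fS_q(m)\int\psi\,d\nu_q.
\end{equation}

Rescaling $T$ removes the restriction on the size of the supports. By positivity and uniform approximation, \eqref{eq:weighted} extends to all $\psi\in C_c(\Sym_n(\R))$. It then extends to $\psi=1_\fB$, because $\nu_q(\partial\fB)=0$.

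It remains to remove the weights. Consider the integers $x\ll T$ such that $|x|\le T/z$ or $|x|$ is a proper prime power. There are $O(T/z)$ of them. Apply Theorem \ref{thm:control} with $f_{e_0}$ the indicator of this set. For large $K$, we find that $o(T^D(\log T)^{-d_n})$ matrices in $X_q(\Z)\cap T\fB$ have such an entry. For every other matrix, $\prod_e\Lambda(S_e)$ is $(1+o(1))(\log T)^{d_n}$ if $S$ is prime and is zero otherwise. This proves the asymptotic formula. The remaining assertions are in Lemma \ref{lem:series}.
\end{proof}

Theorem \ref{thm:special} follows from Theorem \ref{thm:main} and Lemma \ref{lem:two}.

\end{document}
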